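\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ce}{\mathcal{C}_\varepsilon}
\newcommand{\Emb}{\mathcal{E}\mathsf{mb}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\dc}{\mathsf{dc}}
\newcommand{\wpo}{\mathsf{wpo}}
\newcommand{\lex}{\mathsf{lex}}
\newcommand{\enc}[1]{\ulcorner #1 \urcorner}
\newcommand{\tick}{{\bullet}\,}

\begin{document}

\title{Derivational Complexity of Weighted Path Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

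\begin{abstract}
We determine the derivational complexity induced by the weighted path order
(WPO) in the dependency pair framework. A single WPO based on a max/plus
interpretation proves termination of a five-rule system that computes
Goodstein sequences, and proofs of this kind reach every Hardy function below
the small Veblen ordinal. This bound is exact, even when orders are combined
lexicographically and standard processors are added. So an order already used
in termination tools goes far beyond Peano arithmetic. Partial status is
essential: with total status and natural number weights, the complexity is
multiple recursive.
\end{abstract}

\section{Introduction}

The \emph{weighted path order} (WPO)~\cite{YKS15} compares terms
lexicographically by weights, root symbols, and arguments, and it repeats this
comparison on subterms. To see what the repetition can achieve, let $\cG$ be
the following term rewrite system, in which $\bullet$ is a unary symbol:
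\begin{align*}
1\colon&\;\; \m{p}(\m{z}(y),\m{0},w) \to \tick w
&
4\colon&\;\; \tick\m{p}(x,y,w) \to \m{p}(\tick x,y,\tick w)
\\
2\colon&\;\; \m{p}(\m{p}(\m{z}(y),\m{0},x),\m{0},w) \to \m{p}(x,y,w)
&
5\colon&\;\; \tick\m{z}(y) \to \m{z}(\m{s}(y))
\\
3\colon&\;\; \m{p}(x,\m{s}(y),w) \to \m{p}(x,\m{0},\m{p}(x,y,w))
\end{align*}
For a base $b$, read $\m{z}(\m{s}^{b-1}(\m{0}))$ as the number zero and
$\m{p}(x,y,w)$ as $(y+1) \cdot b^x + w$, where $y$ is a unary numeral. Rules 2
and 3 preserve the value, rules 4 and 5 increase the base, and rule 1 subtracts
one. For instance, with $o = \m{z}(\m{s}(\m{s}(\m{0})))$ the step from $3^1$ to
$2$ is
\[
\m{p}(\m{p}(o,\m{0},o),\m{0},o)
\to \m{p}(o,\m{s}(\m{s}(\m{0})),o)
\to^* \tick\m{p}(o,\m{0},\m{p}(o,\m{0},o)).
\]
In this way $\cG$ computes Goodstein sequences. Hence no provably total
function of Peano arithmetic bounds the lengths of its
derivations~\cite{C83,KP82}.

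Nevertheless, a single WPO with natural number weights proves termination of
$\cG$. Erase $\bullet$, let $\m{z}$ add one to the weight of its argument, and
let the other symbols take the maximum. Finally, let WPO skip the argument of
$\m{z}$ when it compares arguments; this standard feature is called
\emph{partial status}. Rules 1--3 now decrease, rules 4 and 5 do not increase,
and one application of the reduction pair processor finishes the proof. The
reason is that $\m{z}(y)$ is greater than $y$ but equivalent to
$\m{z}(\m{s}(y))$. This term lies above all numerals, as the ordinal $\omega$
does, and yet it stores a counter.

The strength of a termination method is commonly measured by the derivational
complexity of the systems it can handle. The lexicographic path order (LPO)
induces multiple recursive complexity~\cite{W95}. Moser and
Schnabl~\cite{MS11} showed that the core of the dependency pair framework
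preserves such bounds, and concluded that systems like the Hydra Battle were
out of its reach with the reduction pairs then in use. Zankl, Winkler, and
Middeldorp~\cite{ZWM15} passed this barrier by automating interpretations into
ordinals below $\varepsilon_0$. Saito and Hirokawa~\cite{SH26} treat Touzet's
Hydra system~\cite{T98} by lexicographic combination, again with an ordinal
interpretation as the first component, and they name Goodstein sequences as a
next target. The theoretical limit for simplification orders is much higher.
It is the Hardy hierarchy below the small Veblen ordinal $\Lambda$, by results
of Weiermann~\cite{W94} and Lepper~\cite{L04}.

We show that WPO attains exactly this limit. It does so within the max/plus
class, whose orientability problem reduces to linear arithmetic~\cite{YKS15}.
Our results are as follows.
\begin{itemize}
\item
Every Hardy function below $\Lambda$ is dominated by the complexity of a system
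whose termination is proved by one max/plus WPO (Theorem~\ref{thm:lower}).
\item
Nothing more is reached by WPOs, polynomial and matrix interpretations, and
their lexicographic combinations, even with dependency graphs, usable rules,
rule removal, and the subterm criterion (Theorem~\ref{thm:upper}).
\item
If all WPOs have total status and weights in $\NN$, the complexity drops to
multiple recursive (Theorem~\ref{thm:total}). This covers lexicographic
combinations of LPO, the Knuth--Bendix order (KBO), and standard and
echelon-form matrix interpretations.
\end{itemize}
To our knowledge, the complexity induced by WPO has not been determined before,
and no automatable first-order method was known to reach $\Lambda$.

\paragraph{The structure of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:goodstein} gives a
termination criterion and applies it to $\cG$. The lower bound is proved in
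Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.
Section~\ref{sec:total} deals with total status, and
Section~\ref{sec:conclusion} discusses related work.

\section{Preliminaries}
\label{sec:prelim}

For basic notions of rewriting we refer to~\cite{BN98}. All signatures and term
rewrite systems (TRSs) are finite. The size of a term $t$ is $|t|$, and
$s \rhd t$ means that $t$ is a proper subterm of $s$. For a terminating TRS
$\cR$, the \emph{derivational complexity} $\dc_\cR(n)$ is the maximal length of
a derivation from a term of size at most $n$. We write $\Emb$ for the set of
rules $f(x_1,\dots,x_n) \to x_i$. A TRS $\cR$ is \emph{simply terminating} if
$\cR \cup \Emb$ is terminating.

A \emph{reduction pair} $({\geqslant},{>})$ consists of a preorder closed under
contexts and substitutions, and a compatible well-founded order closed under
substitutions. An argument position of $f$ is \emph{monotone} if $t > u$
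implies $f(\dots,t,\dots) > f(\dots,u,\dots)$ at that position, and
\emph{invariant} if $f(\dots,t,\dots) \geqslant f(\dots,u,\dots)$ for all $t$
and $u$. If $>$ is non-empty, no position is both.

The \emph{lexicographic combination} of $({\geqslant_1},{>_1})$ and
$({\geqslant_2},{>_2})$ relates $s$ and $t$ strictly if $s >_1 t$, or
$s \geqslant_1 t$ and $s >_2 t$. Its preorder is obtained by replacing $>_2$
with $\geqslant_2$. The first pair is \emph{combinable} with the second if
${>_1} \subseteq {\geqslant_1}$ and each position is monotone for the first or
invariant for the second.

\begin{proposition}[\cite{SH26}]
\label{prop:sh}
The lexicographic combination of combinable reduction pairs is a reduction
pair. A TRS $\cR$ is terminating if some reduction pair satisfies
$\cR \subseteq {>}$ and $\Emb \subseteq {\geqslant}$.
\end{proposition}

An \emph{argument filter} $\varphi$ deletes some arguments of each symbol or
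collapses the symbol to one argument. Comparing $\varphi(s)$ with $\varphi(t)$
turns a reduction pair into another one~\cite{AG00}.

A weakly monotone well-founded algebra $\cA$ induces a reduction pair
$({\geqslant_\cA},{>_\cA})$. We call $\cA$ \emph{numerical} if its carrier is
$\NN^d$, its interpretations are primitive recursive, and it is ordered either
lexicographically or component-wise. In the latter case a strict decrease
requires a decrease of the first coordinate. Polynomial and max/plus
interpretations over $\NN$, matrix interpretations~\cite{EWZ08}, and
echelon-form matrix interpretations~\cite{SH26} are numerical.

A \emph{partial status} $\pi$ assigns to each symbol $f$ a list $\pi(f)$ of
distinct argument positions. It is \emph{total} if all positions are listed.
The \emph{status arguments} of a term $f(t_1,\dots,t_n)$ are the $t_i$ with
$i \in \pi(f)$, in the listed order. Let $\succeq$ be a quasi-order on symbols,
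called the precedence. Let $\cA$ be a weakly monotone well-founded algebra with
at least two elements such that $f_\cA(a_1,\dots,a_n) \geqslant a_i$ for all
$i \in \pi(f)$. Then $s \geqslant_\wpo t$ holds if
\begin{enumerate}
\item $s >_\cA t$, or
\item $s \geqslant_\cA t$ and one of the following holds:
\begin{enumerate}
\item $s' \geqslant_\wpo t$ for some status argument $s'$ of $s$;
\item $s$ and $t$ have root symbols $f$ and $g$, $s >_\wpo t'$ for all status
arguments $t'$ of $t$, and either $f \succ g$, or $f \succeq g$ and the lists
of status arguments are related by $\geqslant_\wpo^\lex$;
\item $s$ is a variable, and either $s = t$ or the root $g$ of $t$ is least in
$\succeq$ and has empty status;
\item $t$ is a variable, $s$ has root symbol $f$, the above inequalities for
$\cA$ are strict, and every symbol $g$ satisfies $f \succ g$ or is equivalent
to $f$ and has empty status.
\end{enumerate}
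\end{enumerate}
The relation $>_\wpo$ is given by cases 1, 2a, and 2b, with $>_\wpo^\lex$ in
the last. In lexicographic comparison a list exceeds its proper prefixes. The
value of a term in $\cA$ is called its \emph{weight}.

\begin{proposition}[\cite{YKS15,TSSY20,SH26}]
The pair $({\geqslant_\wpo},{>_\wpo})$ is a reduction pair with
${>_\wpo} \subseteq {\geqslant_\wpo}$, and all positions listed by $\pi$ are
monotone.
\end{proposition}

LPO and KBO are instances of WPO with total status over numerical algebras on
$\NN$~\cite{YKS15}.

Finally, we recall the dependency pair framework~\cite{AG00,GTSF06,HM07}. The
root symbols of left-hand sides of $\cR$ are \emph{defined}. If $t$ has a
defined root $f$, then $t^\sharp$ results from replacing that root by a fresh
symbol $f^\sharp$. The set $\DP(\cR)$ consists of all $\ell^\sharp \to u^\sharp$
such that $\ell \to r \in \cR$, $u$ is a subterm of $r$ with defined root, and
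$\ell \rhd u$ does not hold. We use the following processors on problems
$(\cP,\cS)$ with $\cP \subseteq \DP(\cR)$ and $\cS \subseteq \cR$.
\begin{itemize}
\item
\emph{Reduction pairs.} If $\cP \cup \cS \subseteq {\geqslant}$, pass to
$(\cP \setminus {>},\cS)$. If all positions are monotone, one may pass to
$(\cP \setminus {>},\cS \setminus {>})$ (\emph{rule removal}).
\item
\emph{Usable rules.} If $\cP \cup \cU \cup \Ce \subseteq {\geqslant}$, pass to
$(\cP \setminus {>},\cS)$. Here $\cU \subseteq \cS$ is the set of usable rules
of~\cite{HM07} and $\Ce = \{\m{cons}(x,y) \to x,\ \m{cons}(x,y) \to y\}$.
\item
\emph{Subterm criterion.} Select one argument of each marked symbol. If in
every pair of $\cP$ the selected argument on the right is a subterm of the one
on the left, delete the pairs where it is a proper subterm.
\item
\emph{Dependency graphs.} Take a graph on $\cP$ that has an edge from
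$\ell \to r$ to $\ell' \to r'$ whenever an instance of $r$ rewrites by $\cS$ to
an instance of $\ell'$. Pass to the problems $(\cP',\cS)$, where $\cP'$ ranges
over the strongly connected components that contain an edge.
\end{itemize}
A \emph{DP proof} for $\cR$ is a finite tree of such steps that starts from
$(\DP(\cR),\cR)$ and leaves only problems with $\cP = \varnothing$. A TRS with
a DP proof is terminating.

\section{Termination of Goodstein Sequences}
\label{sec:goodstein}

We first make the order from the introduction precise. Assume that the
signature contains unary symbols $\bullet$, $\m{z}$, and $\m{s}$. The argument
filter collapses $\bullet$ and changes nothing else; in particular it keeps
$\bullet^\sharp$. On the remaining symbols take the algebra on $\NN$ with
\[
\m{z}_\cA(x) = \m{z}^\sharp_\cA(x) = x+1
\qquad
f_\cA(x_1,\dots,x_n) = \max\{0,x_1,\dots,x_n\} \text{ for all other $f$.}
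\]
The status of $\m{z}$ and $\m{z}^\sharp$ is empty, and every other symbol lists
all its positions from left to right. The precedence makes $\bullet^\sharp$
strictly smaller than all other symbols, and makes $f^\sharp$ equivalent to $f$
for $f \neq \bullet$. Otherwise it is arbitrary. We call the resulting
reduction pair $({\geqslant},{>})$ a \emph{clock order}. It has four immediate
properties.
\begin{itemize}
\item
$f(\dots,x,\dots) > x$ for $f \neq \bullet$. This is case 1 for $\m{z}$ and
$\m{z}^\sharp$, and case 2a otherwise.
\item
$\m{z}(x) \geqslant \m{z}(\m{s}(x))$, by case 2b.
\item
If the root of $t$ is defined and is not $\bullet$, then
$t \geqslant t^\sharp \geqslant t$.
\item
If the root of $t$ is interpreted by $\max$, the condition
$s \geqslant_\cA t$ in case 2b follows from the comparisons of $s$ with the
arguments of $t$. So that case can be checked as for LPO.
\end{itemize}

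\begin{definition}
The \emph{tick rules} are $\tick\m{z}(x) \to \m{z}(\m{s}(x))$ and the rules
$\tick f(x_1,\dots,x_n) \to f(u_1,\dots,u_n)$ with
$f \notin \{\bullet,\m{z}\}$, distinct variables $x_i$, and
$u_i \in \{x_i,\tick x_i\}$. A TRS is \emph{clocked} if there is a clock order
such that each rule $\ell \to r$ is a tick rule, or satisfies $\ell > r$ and
has no $\bullet$ in $\ell$.
\end{definition}

\begin{lemma}
\label{lem:clock}
If $\cR$ is clocked, its clock order satisfies $\cR \subseteq {\geqslant}$ and
$\DP(\cR) \subseteq {>}$. Moreover, $\cR$ is simply terminating.
\end{lemma}
\begin{proof}
Tick rules are weakly oriented, so $\cR \subseteq {\geqslant}$. Let
$\ell^\sharp \to u^\sharp$ be a dependency pair of a rule $\ell \to r$. Note
that $r \geqslant u$.

Suppose that $\ell \to r$ is not a tick rule. Then $\ell^\sharp > u$. If the
root of $u$ is not $\bullet$, we obtain $\ell^\sharp > u^\sharp$. If
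$u = \tick u'$ then $\ell^\sharp > u'$, and case 2b yields
$\ell^\sharp > \bullet^\sharp(u')$ because $\bullet^\sharp$ is least.

Suppose that $\ell = \tick\ell'$ is the left-hand side of a tick rule. If the
root of $u$ is not $\bullet$, then
$\bullet^\sharp(\ell') > \ell' \geqslant r \geqslant u^\sharp$. Otherwise
$u = \tick x_i$, and $\ell' > x_i$ implies
$\bullet^\sharp(\ell') > \bullet^\sharp(x_i)$.

For the last claim, take the linear interpretation $\cB$ on unmarked symbols
with
\[
\bullet_\cB(x) = 2x+1
\qquad
\m{z}_\cB(x) = 0
\qquad
f_\cB(x_1,\dots,x_n) = n + x_1 + \dots + x_n \text{ otherwise.}
\]
The position of $\m{z}$ is invariant for $\cB$ and all other positions are
monotone for the clock order, so the two pairs are combinable. The tick rules
and $\tick x \to x$ are oriented weakly by the clock order and strictly by
$\cB$. The other rules of $\cR \cup \Emb$ are oriented strictly by the clock
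order. Now Proposition~\ref{prop:sh} applies to $\cR \cup \Emb$.
\qed
\end{proof}

Thus a clocked TRS has two short termination proofs. One is a DP proof with a
single WPO. The other combines that WPO lexicographically with a linear
polynomial interpretation.

\begin{example}
\label{ex:goodstein}
The TRS $\cG$ is clocked, with $\m{p} \succ \m{s} \succ \m{0}$. Rules 4 and 5
are tick rules, and in rule 1 the filtered right-hand side is a proper subterm
of the left-hand side. In rule 2 all arguments on the right are proper subterms
of the left-hand side, and the first argument decreases. In rule 3 the
left-hand side exceeds $x$, $\m{0}$, and $\m{p}(x,y,w)$, the first arguments
coincide, and $\m{s}(y) > \m{0}$.
\end{example}

For $b \geqslant 2$, let $B_b(m)$ be obtained by writing $m$ in hereditary base
$b$ and replacing $b$ with $b+1$. The \emph{Goodstein sequence} of $m$ is given
by $m_2 = m$ and $m_{b+1} = B_b(m_b) - 1$, as long as $m_b > 0$. We encode
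numbers by
\[
\enc{0}_b = \m{z}(\m{s}^{b-1}(\m{0}))
\qquad
\enc{m}_b = \m{p}(\enc{e}_b,\m{0},\enc{m-b^e}_b) \quad\text{for $m > 0$,}
\]
where $b^e$ is the largest power of $b$ dividing $m$.

\begin{lemma}
\label{lem:goodstein}
If $m > 0$ then $\tick\enc{m}_b \to_\cG^+ \tick\enc{B_b(m)-1}_{b+1}$.
\end{lemma}
\begin{proof}
Since $B_b$ is strictly increasing, it moves the lowest non-zero digit of $m$
from position $e$ to position $B_b(e)$, where it is again the lowest. So rules
4 and 5 give $\tick\enc{m}_b \to^* \enc{B_b(m)}_{b+1}$ by induction on $m$.

Next we show, for any fixed base $b$, that
\[
\m{p}(\enc{e},\m{0},\enc{q}) \to^* \m{p}(\enc{0},\m{0},\enc{q+b^e-1})
\quad\text{whenever $b^e$ divides $q$.}
\]
We use induction on $e$, the case $e = 0$ being trivial. For $e > 0$ we have
$\enc{e} = \m{p}(\enc{e'},\m{0},\enc{e-b^{e'}})$ with $e' < e$. Hence
$\enc{e} \to^* \m{p}(\enc{0},\m{0},\enc{e-1})$ by the induction hypothesis.
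Rule 2 and $b-1$ applications of rule 3 continue the derivation:
\begin{align*}
\m{p}(\enc{e},\m{0},\enc{q})
&\to^* \m{p}(\enc{e-1},\m{s}^{b-1}(\m{0}),\enc{q}) \\
&\to^* \m{p}(\enc{e-1},\m{0},\enc{q+(b-1)b^{e-1}})
\end{align*}
The induction hypothesis for $e-1$ completes the claim. In particular,
$\enc{n} \to^* \m{p}(\enc{0},\m{0},\enc{n-1}) \to \tick\enc{n-1}$ for all
$n > 0$. Apply this to $n = B_b(m)$ in base $b+1$.
\qed
\end{proof}

\begin{theorem}
\label{thm:goodstein}
The TRS $\cG$ has a DP proof with a single WPO, and $\dc_\cG$ is not bounded by
any provably total function of Peano arithmetic.
\end{theorem}
\begin{proof}
The first part follows from Example~\ref{ex:goodstein} and
Lemma~\ref{lem:clock}. By induction, $\enc{m}_2$ has size at most $5m+3$. So by
Lemma~\ref{lem:goodstein}, $\dc_\cG(5m+4)$ bounds the number of steps in the
Goodstein sequence of $m$. No provably total function of Peano arithmetic does
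so~\cite{C83,KP82}.
\qed
\end{proof}

\section{Reaching the Small Veblen Ordinal}
\label{sec:lower}

The system $\cG$ follows particular descending sequences below
$\varepsilon_0$. In this section we construct clocked systems that can follow
\emph{every} slowly growing descending sequence in a much longer well-order.

For $k \geqslant 1$, the set $\TT_k$ of \emph{trees} consists of $0$ and all
$\langle a_1,\dots,a_k \rangle$ with \emph{entries} $a_i \in \TT_k$. The height
is given by $\|0\| = 0$ and
$\|\langle a_1,\dots,a_k \rangle\| = 1 + \max_i \|a_i\|$. Trees are ordered by
LPO. That is, $a \sqsupset b$ if $a = \langle a_1,\dots,a_k \rangle$ and for
some $i$ one of the following holds:
\begin{enumerate}
\item[(i)] $a_i \sqsupseteq b$;
\item[(ii)] $b = \langle b_1,\dots,b_k \rangle$, $a_j = b_j$ for all $j < i$,
$a_i \sqsupset b_i$, and $a \sqsupset b_j$ for all $j > i$.
\end{enumerate}
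This is a well-order with least element $0$.

We regard $\TT_k$ as a subset of $\TT_{k+1}$ by inserting a leading $0$ into
every node, which preserves order and height. Natural numbers are identified
with the trees in $\TT_1$, so $n+1 = \langle 0,\dots,0,n \rangle$ and
$\|n\| = n$. Let $\Delta_k = \langle 1,0,\dots,0 \rangle \in \TT_{k+1}$. By
induction every tree in $\TT_k$ is below $\Delta_k$. Every other tree in
$\TT_{k+1}$ has a node with non-zero first entry, and is therefore at least
$\Delta_k$. So $\TT_k$ is the initial segment below $\Delta_k$. The union of
all $\TT_k$ is the notation system of the fixed-point-free Veblen functions.
Its order type is $\Lambda$, and that of $\TT_2$ is
$\varepsilon_0$~\cite{J05,L04}.

For $a_1,\dots,a_d \in \TT_k$ and $K = \max\{k,d\}+1$ we define the
\emph{tuple}
\[
[a_1,\dots,a_d] = \langle 1,0,\dots,0,a_1,\dots,a_d \rangle \in \TT_K.
\]
It exceeds every element of $\TT_k$. Hence, by (ii), tuples are ordered
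lexicographically.

\begin{definition}
A \emph{descent} is a sequence $a_0 \sqsupset a_1 \sqsupset \cdots$. We write
$D_k(n)$ for the largest number of elements of a descent in $\TT_k$ with
$\|a_i\| \leqslant n+i$ for all $i$. The \emph{Hardy functions} are defined by
\[
H_a(n) = \max\bigl(\{n\} \cup
\{H_b(n+1) \mid b \sqsubset a \text{ and } \|b\| \leqslant n\}\bigr).
\]
\end{definition}

The number $D_k(n)$ exists by K\"onig's lemma, and
$H_a(n) \leqslant H_{\Delta_k}(n) = n + D_k(n)$ for all $a \in \TT_k$. This is
the norm-based definition of the Hardy hierarchy; see~\cite{BCW94} for its
relation to the one by fundamental sequences. The next lemma shows that the
choice of the bound $n+i$ is immaterial. It is a version of Friedman's
slowing-down argument~\cite{S85}.

\begin{lemma}
\label{lem:slow}
For every $k$ and every primitive recursive $g$ there is a $K$ with the
following property. If $n \geqslant 3$ and
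$a_0 \sqsupset \dots \sqsupset a_{l-1}$ is a descent in $\TT_k$ with
$\|a_i\| \leqslant g(n+i)$, then $n + l \leqslant D_K(n)$.
\end{lemma}
\begin{proof}
We may assume that $g$ is increasing. Let $E_d(m) - m$ be the largest length of
a lexicographically decreasing sequence $v_0,v_1,\dots$ in $\NN^d$ such that
the entries of $v_j$ are at most $m+j$. Then $E_1(m) = 2m+1$. Letting the first
coordinate run through $m,\dots,0$ shows $E_{d+1}(m) \geqslant E_d^{m+1}(m)$.
So the $E_d$ majorize the finite levels of the fast-growing hierarchy, and we
can fix $d$ with $E_d(m) \geqslant g(m+1)$ for all $m \geqslant 2$.

Put $m_0 = n-1$, $m_{i+1} = E_d(m_i)$, $b_0 = \Delta_k$, and $b_{i+1} = a_i$.
We have $m_i \geqslant n+i-1$ and hence $\|b_i\| \leqslant m_i$. For
$i = 0,\dots,l$ in turn, list the $(d+1)$-tuples $[b_i,v]$, where $v$ runs
through a longest sequence in the definition of $E_d(m_i)$. This is a descent,
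and its $i$-th block starts at index $m_i - m_0$. So the tuple at index $j$ has
components of height at most $m_0+j$, and itself has height at most $n+j$. The
first block has at least $n$ elements and the other $l$ blocks are non-empty.
\qed
\end{proof}

In particular, each $H_a$ is eventually bounded by some $D_K$. We now turn
clauses (i) and (ii) into rewrite rules.

\begin{definition}
Let $\m{f}$ have arity $k+1$, and let $\bar{x}$ and $\bar{y}$ abbreviate
$x_1,\dots,x_k$ and $y_1,\dots,y_k$. The TRS $\cR_k$ consists of the following
$2k+4$ rules, where $1 \leqslant i \leqslant k$:
\begin{align*}
1\colon&\;\; \m{f}(\bar{x},\m{z}(v)) \to \m{f}(\tick x_1,\dots,\tick x_k,v) \\
2\colon&\;\; \m{z}(v) \to v \\
3_i\colon&\;\; \m{f}(\bar{x},u) \to x_i \\
4_i\colon&\;\; L_i(\m{s}(u)) \to
\m{f}(x_1,\dots,x_{i-1},\m{f}(\bar{y},v),L_i(u),\dots,L_i(u),\m{z}(v)) \\
5\colon&\;\; \tick\m{f}(\bar{x},u) \to \m{f}(\tick x_1,\dots,\tick x_k,\tick u) \\
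6\colon&\;\; \tick\m{z}(v) \to \m{z}(\m{s}(v))
\end{align*}
Here $L_i(t)$ stands for
$\m{f}(x_1,\dots,x_{i-1},\m{f}(\bar{y},\m{z}(v)),x_{i+1},\dots,x_k,t)$. The
signature also contains $\m{0}$. The subsystem of rules $2$, $3_i$, and $4_i$
is denoted by $\cQ_k$.
\end{definition}

\begin{lemma}
\label{lem:orient}
The TRS $\cR_k$ is clocked, and $\cQ_k$ is oriented by LPO.
\end{lemma}
\begin{proof}
Take any clock order. Rules 5 and 6 are tick rules, and rules 2 and $3_i$ lead
to proper subterms. Rule 1 is oriented because $\m{z}(v) > v$ and the last
position of $\m{f}$ is monotone. In rule $4_i$ monotonicity gives
$\m{f}(\bar{y},\m{z}(v)) > \m{f}(\bar{y},v)$ and $L_i(\m{s}(u)) > L_i(u)$. So
the left-hand side exceeds all arguments of the right-hand side, the first
$i-1$ arguments coincide, and the $i$-th decreases. Case 2b applies. The
arguments for rules $2$, $3_i$, and $4_i$ are also valid for LPO.
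\qed
\end{proof}

Write $\underline{m}$ for $\m{s}^m(\m{0})$. Trees are encoded with a clock
value $m$. Let $\enc{0}_m = \m{z}(\underline{m})$, and for
$a = \langle a_1,\dots,a_k \rangle$ let
\[
\enc{a}_m = \m{f}(\enc{a_1}_m,\dots,\enc{a_k}_m,\m{z}(\underline{m}))
\qquad
\enc{a}_m^j = \m{f}(\enc{a_1}_m,\dots,\enc{a_k}_m,\underline{j}).
\]
Rule 2 gives $\enc{a}_m \to \enc{a}_m^m$, and rules 5 and 6 give
$\tick\enc{a}_m \to^* \enc{a}_{m+1}$.

The counter $j$ limits how deeply clause (ii) can be nested. Accordingly,
define $a \sqsupset_n b$ by the clauses of $\sqsupset$ with the following
changes. In (i) we require $a_i \sqsupseteq_n b$, where $\sqsupseteq_n$ is the
reflexive closure of $\sqsupset_n$. In (ii) we require $n > 0$,
$a_i \sqsupset_{n-1} b_i$, and $a \sqsupset_{n-1} b_j$ for $j > i$. These
relations grow with $n$, and $a \sqsupset_0 b$ holds when $b$ is a proper
subtree of $a$. By induction on the definition of $\sqsupset$,
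\begin{equation}
\label{eq:height}
a \sqsupset b \text{ and } \|b\| \leqslant n
\quad\text{imply}\quad a \sqsupset_n b.
\end{equation}

\begin{lemma}
\label{lem:sim}
If $a \sqsupset_n b$ and $n \leqslant j,m$ then
$\enc{a}_m^j \to_{\cQ_k}^+ \enc{b}_m$.
\end{lemma}
\begin{proof}
We use induction on the derivation of $a \sqsupset_n b$. In case (i), rule
$3_i$ yields $\enc{a_i}_m$. If $a_i \neq b$, we continue with rule 2 to
$\enc{a_i}_m^m$ and apply the induction hypothesis. In case (ii) we have
$j > 0$ and $a_i \neq 0$. So rule $4_i$ applies and yields
\[
\m{f}(\enc{a_1}_m,\dots,\enc{a_{i-1}}_m,\enc{a_i}_m^m,
\enc{a}_m^{j-1},\dots,\enc{a}_m^{j-1},\m{z}(\underline{m})).
\]
By the induction hypothesis the arguments at positions $i,\dots,k$ rewrite to
$\enc{b_i}_m,\dots,\enc{b_k}_m$. The result is $\enc{b}_m$.
\qed
\end{proof}

\begin{theorem}
\label{thm:lower}
Each $\cR_k$ has a DP proof with a single max/plus WPO, and
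\[
\dc_{\cR_k}((2k+3)(n+1)) \geqslant D_k(n) \quad\text{for all $n$.}
\]
For every $k$ there is a $K$ with $\dc_{\cR_K}(n) \geqslant D_k(n)$ for almost
all $n$.
\end{theorem}
\begin{proof}
The DP proof comes from Lemmas~\ref{lem:clock} and~\ref{lem:orient}. Suppose
$a \sqsupset b$ and $\|b\| \leqslant m$. Rule 1, the tick rules,
\eqref{eq:height}, and Lemma~\ref{lem:sim} give
\[
\enc{a}_m \to^+ \enc{a}_{m+1}^m \to^+ \enc{b}_{m+1}.
\]
Let $c_0 = 0$ and $c_{j+1} = \langle c_j,0,\dots,0 \rangle$. By induction,
$c_{j+1}$ exceeds every tree in $\TT_k$ of height at most $j$. So for every
descent in $\TT_k$ with $\|a_i\| \leqslant n+i$ we obtain
\[
{\bullet}^n\,\enc{c_{n+1}}_0 \to^* \enc{c_{n+1}}_n
\to^+ \enc{a_0}_{n+1} \to^+ \enc{a_1}_{n+2} \to^+ \cdots
\]
The first term has size $(2k+1)(n+1)+n+2 \leqslant (2k+3)(n+1)$. This proves
the displayed inequality.

Lemma~\ref{lem:slow} with $g(x) = x^2$ provides a $K$ such that
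$D_k(m^2) \leqslant D_K(m)$ for $m \geqslant 3$. For large $n$ and
$m = \lceil \sqrt{n}\, \rceil$ we have $(2K+3)(m+1) \leqslant n$. Therefore
$\dc_{\cR_K}(n) \geqslant D_K(m) \geqslant D_k(n)$.
\qed
\end{proof}

\section{A Matching Upper Bound}
\label{sec:upper}

We proceed in three steps. Reduction pairs are mapped to trees, these maps are
carried through DP proofs, and finally derivation lengths are bounded by
lengths of descents.

\begin{definition}
A \emph{rank} for a reduction pair is a map $\rho$ from terms to some $\TT_k$
such that $s \geqslant t$ implies $\rho(s) \sqsupseteq \rho(t)$, $s > t$
implies $\rho(s) \sqsupset \rho(t)$, and $\|\rho(t)\|$ is bounded by a
primitive recursive function of $|t|$. A reduction pair with a rank is
\emph{tame}.
\end{definition}

\begin{lemma}
\label{lem:tame}
Numerical algebras induce tame reduction pairs. Tameness is preserved by
argument filtering and lexicographic combination. A WPO is tame if its algebra
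induces a tame reduction pair.
\end{lemma}
\begin{proof}
For a numerical algebra, evaluate $t$ with all variables set to zero. Take the
first coordinate if the order is component-wise, and the tuple of all
coordinates if it is lexicographic. For argument filtering take
$\rho(\varphi(t))$, and for lexicographic combination take
$[\rho_1(t),\rho_2(t)]$.

Consider a WPO whose algebra has the rank $\rho_\cA$ with values in $\TT_k$.
Let $p(f)$ be the number of symbols strictly below $f$ in the precedence.
Choose $K > k$ at least three more than every arity. Define
$\rho(t) \in \TT_K$ by $\rho(x) = \langle 1,\rho_\cA(x),0,\dots,0 \rangle$ for
variables, and by
\[
\rho(t) = \langle 1,\rho_\cA(t),p(f),\rho(t'_1),\dots,\rho(t'_m),0,\dots,0 \rangle
\]
if $t$ has root $f$ and status arguments $t'_1,\dots,t'_m$. The height bound is
clear. Every $\rho(s)$ exceeds all of $\TT_k$. Suppose that
$\rho(s) \sqsupset \rho(t')$ for all status arguments $t'$ of $t$. Then
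$\rho(s)$ exceeds all entries of $\rho(t)$. So by (ii), a weak or strict
lexicographic decrease of the entries implies $\rho(s) \sqsupseteq \rho(t)$ or
$\rho(s) \sqsupset \rho(t)$, respectively.

We verify the two implications by induction on $|s|+|t|$. In case 1, each
status argument $t'$ of $t$ satisfies $s >_\cA t \geqslant_\cA t'$. Thus
$s >_\wpo t'$, the induction hypothesis gives $\rho(s) \sqsupset \rho(t')$, and
the second entry decreases. In case 2a we have
$\rho(s) \sqsupset \rho(s') \sqsupseteq \rho(t)$. In case 2b the induction
hypothesis gives $\rho(s) \sqsupset \rho(t')$ for all $t'$. The second entry
does not increase. Either the third decreases, or it does not increase and the
remaining entries decrease lexicographically, weakly or strictly as required.
Padding with $0$ is harmless here because no value of $\rho$ is $0$. In cases
2c and 2d the second entry does not increase, $t$ has no status arguments, and
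all later entries of $\rho(t)$ are $0$.
\qed
\end{proof}

Fix a TRS $\cR$ with a DP proof. Since $\cR$ is terminating, the finitely
branching relation ${\to_\cR} \cup {\rhd}$ is terminating too. Let $\mu(t)$ be
the length of its longest sequence from $t$. Let $\nu(t)$ be the maximum of
$\mu$ on the arguments of $t$, or $0$ if there are none. The depth of $t$ is at
most $\mu(t)$. So $|t|$ is bounded exponentially in $\mu(t)$, and also in
$\nu(t)$.

\begin{definition}
A \emph{ranking} of $(\cP,\cS)$ is a map $\lambda$ from the terms $t^\sharp$ to
some $\TT_k$ with the following properties. It does not increase under
$\cS$-steps, it decreases under root steps of $\cP$, and
$\|\lambda(t^\sharp)\|$ is bounded by a primitive recursive function of
$\nu(t)$.
\end{definition}

\begin{lemma}
\label{lem:ranking}
If the DP proof uses only tame reduction pairs, then $(\DP(\cR),\cR)$ has a
ranking.
\end{lemma}
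\begin{proof}
We construct a ranking $\lambda$ for each problem $(\cP,\cS)$ in the proof,
from the leaves to the root. Below, $s$ and $t$ are marked terms, and
$\lambda'$ is the ranking of the successor problem. If $\cP = \varnothing$, the
constant $0$ is a ranking.

\emph{Reduction pairs.} Take $\lambda(t) = [\rho(t),\lambda'(t)]$ for a rank
$\rho$. No step increases the first component, and steps by removed pairs or
rules decrease it. The other steps are handled by $\lambda'$.

\emph{Usable rules.} We use the map $I$ from the soundness proof of this
processor~\cite{HM07}. It fixes variables. For $t = f(t_1,\dots,t_n)$ let
$t' = f(I(t_1),\dots,I(t_n))$. If $f$ is not the root of a left-hand side in
$\cS \setminus \cU$ then $I(t) = t'$. Otherwise $I(t) = \m{cons}(t',l)$, where
$l$ is a list, built from $\m{cons}$ and $\m{nil}$, of all $I(u)$ with
$t \to_\cS u$. It is shown in~\cite{HM07} that $s \to_\cS t$ implies
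$I(s) \to_{\cU \cup \Ce}^* I(t)$. If $s \to t$ is a root step of $\cP$, then
$I(s)$ rewrites to $I(t)$ by $\Ce$-steps followed by a root step with the same
pair. An unmarked term $u$ has at most $|\cS| \cdot |u|$ one-step reducts, and
these and the arguments of $u$ have smaller $\mu$-values. Hence $|I(u)|$ is
bounded by a primitive recursive function of $\mu(u)$. So
$\lambda(t) = [\rho(I(t)),\lambda'(t)]$ is a ranking.

\emph{Subterm criterion.} Take $\lambda(t) = [\mu(u),\lambda'(t)]$, where $u$
is the selected argument of $t$. No step increases $\mu(u)$, and steps by
removed pairs decrease it.

\emph{Dependency graphs.} Number all strongly connected components from $1$ so
that no edge leads to a larger number. Let $j(t)$ be the largest number of a
component containing a pair $\ell \to r$ such that $t$ rewrites by $\cS$ to an
instance of $\ell$. Let $j(t) = 0$ if there is none. Put
$\lambda(t) = [j(t),\lambda_{j(t)}(t)]$. Here $\lambda_j$ is the ranking for
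component $j$ if that component contains an edge, and is constantly $0$
otherwise. An $\cS$-step increases neither $j$ nor any $\lambda_j$. For a root
step $s \to t$ by a pair in component $i$ we have
$j(s) \geqslant i \geqslant j(t)$. If both are equalities, component $i$
contains an edge and $\lambda_i(s) \sqsupset \lambda_i(t)$.
\qed
\end{proof}

Let $\lambda$ be a ranking of $(\DP(\cR),\cR)$ into $\TT_k$, with increasing
height bound $g$. Let $A$ be the maximal arity, let $h(n) = (A+1)n+1$, and let
$c$ exceed the size of every right-hand side of $\cR$. For
$a \sqsubseteq \Delta_k$ define $G_a(n)$ as the maximum of $h(n)$ and all
$\mu(t)$ such that
\[
\nu(t) \leqslant n, \text{ and the root of $t$ is not defined or }
\lambda(t^\sharp) \sqsubset a.
\]
Up to renaming of variables there are finitely many such $t$. The value
$G_a(n)$ is weakly increasing in $a$ and $n$. We have
$\mu(t) \leqslant G_{\Delta_k}(\nu(t))$ for every $t$, so induction on terms
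gives
\begin{equation}
\label{eq:dc}
\dc_\cR(n) \leqslant G_{\Delta_k}^n(n),
\end{equation}
where the exponent denotes iteration.

\begin{lemma}
\label{lem:rec}
Either $G_a(n) = h(n)$, or $G_a(n) \leqslant G_b^c(n)$ for some
$b \sqsubset a$ with $\|b\| \leqslant g(n)$.
\end{lemma}
\begin{proof}
Suppose that a term $t$ attains the maximum and $\mu(t) > h(n)$. A longest
sequence from $t$ begins with at most $An$ rewrite steps below the root. They
lead to a term $t'$ with $\nu(t') \leqslant n$. If the sequence ended there or
continued to a proper subterm, we would have $\mu(t) \leqslant An+1+n = h(n)$.
So it continues with a root step $t' = \ell\sigma \to r\sigma$. Put
$b = \lambda(t^\sharp)$. Then $b \sqsubset a$, $\|b\| \leqslant g(n)$, and
$\lambda(\ell^\sharp\sigma) \sqsubseteq b$.

We show $\mu(u\sigma) \leqslant G_b^{|u|}(n)$ for all subterms $u$ of $r$ by
induction. If $\ell \rhd u$, which includes the case of variables, then
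$\mu(u\sigma) \leqslant n$. Otherwise, either the root of $u$ is not defined,
or $\ell^\sharp \to u^\sharp$ is a dependency pair and so
$\lambda(u^\sharp\sigma) \sqsubset b$. In both cases
$\mu(u\sigma) \leqslant G_b(\nu(u\sigma))$, and the induction hypothesis
applies to the arguments of $u$. Therefore
\[
\mu(t) \leqslant An+1+G_b^{c-1}(n) \leqslant h(G_b^{c-1}(n)) \leqslant G_b^c(n).
\]
\qed
\end{proof}

\begin{theorem}
\label{thm:upper}
If $\cR$ has a DP proof that uses only tame reduction pairs, there is a $K$
such that $\dc_\cR(n) \leqslant D_K(n)$ for all $n \geqslant 3$.
\end{theorem}
\begin{proof}
We unfold Lemma~\ref{lem:rec} on a stack. The \emph{value} of a configuration
$(a_1,\dots,a_j;m)$ is $G_{a_1}(\cdots G_{a_j}(m) \cdots)$. Start with $n$
copies of $\Delta_k$ and $m = n$, and repeat the following step while $j > 0$.
If $G_{a_j}(m) = h(m)$, remove $a_j$ and replace $m$ by $h(m)$. Otherwise
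replace $a_j$ by $c$ copies of a tree $b$ given by the lemma. The value never
decreases.

Encode stacks in $\TT_{k+1}$ by $\kappa() = 0$ and
\[
\kappa(a_1,\dots,a_j) = \langle 0,\dots,0,a_1,\kappa(a_2,\dots,a_j) \rangle.
\]
If $a \sqsupset b$ then $\kappa(a) \sqsupset \kappa(b,\dots,b)$ for any number
of copies of $b$, by induction on that number and clause (ii). Also
$\kappa(a) \sqsupset \kappa()$. Since $\sqsupset$ is closed under contexts,
every step decreases $\kappa$. So the process ends with the empty stack and a
number $m^*$. By~\eqref{eq:dc} we have $m^* \geqslant \dc_\cR(n)$.

List the tuples $[\kappa(a_1,\dots,a_j),m]$ of all configurations, followed by
$[0,m^*-1],\dots,[0,0]$. This is a descent with more than $m^*$ elements. At
index $i$ we have $m \leqslant h^i(n)$ and $j \leqslant n+ci$, and the trees on
the stack have height at most $\max\{2,g(h^i(n))\}$. So the height of the
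$i$-th tuple is bounded by a primitive recursive function of $n+i$ that depends
only on the DP proof. Lemma~\ref{lem:slow} concludes the argument.
\qed
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper}, together with
Lemmas~\ref{lem:slow} and~\ref{lem:tame}, give the characterization.

\begin{corollary}
\label{cor:main}
For a function $F \colon \NN \to \NN$ the following are equivalent.
\begin{enumerate}
\item
$F$ is eventually bounded by a Hardy function of index below $\Lambda$.
\item
$F$ is eventually bounded by $\dc_\cR$ for a TRS $\cR$ that has a DP proof with
a single argument-filtered max/plus WPO.
\item
$F$ is eventually bounded by $\dc_\cR$ for a TRS $\cR$ that has a DP proof with
reduction pairs built from numerical algebras by WPO, argument filtering, and
lexicographic combination.
\end{enumerate}
\end{corollary}

\begin{remark}
The ordinal $\Lambda$ measures the strength of Kruskal's
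theorem~\cite{RW93}. It exceeds the ordinal $\Gamma_0$ of predicative analysis.
Since the systems $\cR_k$ are simply terminating, they are also new and short
witnesses for Lepper's lower bound~\cite{L04}.
\end{remark}

\section{Total Status}
\label{sec:total}

A clock order has partial status only at $\m{z}$ and its marked copy. This
section shows that the omitted argument cannot be dispensed with. The idea is
that an order with total status can be simulated by $\cQ_k$, which has no
ticks.

Call a reduction pair \emph{basic} if its strict order is non-empty and it is
either induced by a numerical algebra, or an argument-filtered WPO with total
status over a numerical algebra on $\NN$. Vectors are compared
lexicographically below.

\begin{lemma}
\label{lem:basic}
For every basic reduction pair and every $N$ there is a map $\tau$ from terms
to some $\NN^d$, with entries bounded by a multiple recursive function of the
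size, such that the following hold for all contexts $C$, substitutions
$\sigma$, and terms $\ell$ and $r$ with $|r| \leqslant N$.
\begin{enumerate}
\item[(a)]
If $\ell \geqslant r$ then $\tau(C[\ell\sigma]) \geqslant \tau(C[r\sigma])$.
\item[(b)]
If $\ell > r$ and all argument positions on the path to the hole of $C$ are
monotone, then $\tau(C[\ell\sigma]) > \tau(C[r\sigma])$.
\item[(c)]
If one of these positions is invariant, then
$\tau(C[\ell\sigma]) = \tau(C[r\sigma])$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a numerical algebra, take the coordinates used in Lemma~\ref{lem:tame}. Now
consider a WPO with total status on a signature $\cF$. Let $\rho$ be its rank
into $\TT_K$ from that lemma, so the second entry of $\rho(t)$ is a natural
number. We claim that, for $n = |t| + |\cF|$,
\[
s \geqslant_\wpo t \implies \rho(s\sigma) \sqsupseteq_n \rho(t\sigma)
\qquad
s >_\wpo t \implies \rho(s\sigma) \sqsupset_n \rho(t\sigma).
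\]
The proof is by induction on $|s|+|t|$. Suppose that $t$ is a variable. As
$s \geqslant_\cA t$ and $\NN$ is unbounded, $t$ occurs in $s$. The status is
total, so $\rho(t\sigma)$ is a subtree of $\rho(s\sigma)$, and a proper one if
$s \neq t$.

Suppose that $t$ has root symbol $f$. Case 2a follows from the induction
hypothesis and clause (i). In cases 1, 2b, and 2c, every argument $t'$ of $t$
satisfies $s >_\wpo t'$; in case 2c there are none. Hence
$\rho(s\sigma) \sqsupset_{n-1} \rho(t'\sigma)$. Compare the entries of
$\rho(s\sigma)$ and $\rho(t\sigma)$ as in Lemma~\ref{lem:tame}. They can all
coincide only if the comparison is weak. At the first difference there is a
decrease in $\sqsupset_{n-1}$. For ranks of arguments this is the induction
hypothesis, and for numbers and padding it holds because the smaller tree is a
proper subtree. Each later entry of $\rho(t\sigma)$ is $p(f)$, some
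$\rho(t'\sigma)$, or $0$. All of these are $\sqsupset_{n-1}$-below
$\rho(s\sigma)$, where we use \eqref{eq:height} for $p(f)$. So clause (ii)
applies, and the claim is proved.

Let $\varphi$ be the argument filter and $M = N + |\cF|$. Define $\tau(t)$ as
the length of a longest $\cQ_K$-derivation from $\enc{\rho(\varphi(t))}_M$. The
size of this term is bounded by a primitive recursive function of $|t|$. A TRS
oriented by LPO has multiple recursively bounded derivational
complexity~\cite{W95}. So by Lemma~\ref{lem:orient}, $\tau$ obeys the required
bound.

The positions deleted by $\varphi$ are invariant and the others are monotone.
As no position is both, (c) follows. If $\varphi$ deletes the hole of $C$,
then (a) is trivial and (b) does not apply. Otherwise
$\enc{\rho(\varphi(\ell\sigma))}_M$ is a subterm of
$\enc{\rho(\varphi(C[\ell\sigma]))}_M$. By the claim, rule 2, and
Lemma~\ref{lem:sim}, it rewrites to $\enc{\rho(\varphi(r\sigma))}_M$, in at
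least one step if $\ell > r$. It remains to adjust the weights stored above the
hole. By weak monotonicity they do not increase, so rule $3_K$ can lower them
to their new values. We reach $\enc{\rho(\varphi(C[r\sigma]))}_M$, which proves
(a) and (b).
\qed
\end{proof}

\begin{theorem}
\label{thm:total}
Suppose that $\cR$ has a DP proof in which each reduction pair is a
lexicographic combination of one or more basic pairs, each combinable with the
next. For rule removal, assume that all positions are monotone in all
components. Then $\dc_\cR$ is bounded by a multiple recursive function.
\end{theorem}
\begin{proof}
Let $N$ bound the sizes of the right-hand sides in $\cR \cup \DP(\cR) \cup \Ce$.
For a combination of $({\geqslant_1},{>_1}),\dots,({\geqslant_d},{>_d})$, let
$\tau$ be the concatenation of the maps $\tau_1,\dots,\tau_d$ of
Lemma~\ref{lem:basic}. Consider a step $C[\ell\sigma] \to C[r\sigma]$ by an
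oriented rule or pair. If $\ell \geqslant_i r$ for all $i$, then $\tau$ does
not increase by (a).

In the remaining case, and whenever the orientation is strict, there is a $j$
with $\ell >_j r$ and $\ell \geqslant_i r$ for all $i \leqslant j$. So
$\tau_1,\dots,\tau_j$ do not increase. If all positions on the path to the hole
are monotone for component $j$, then $\tau_j$ decreases by (b). This covers
root steps and rule removal. Otherwise some position on the path is not
monotone for component $j$. By combinability it is invariant for component
$j+1$, hence not monotone for that component, and so on. Then
$\tau_{j+1},\dots,\tau_d$ are unchanged by (c), and $\tau$ does not increase.

These are the only properties of ranks used in Lemma~\ref{lem:ranking}. Repeat
its construction with $\tau$ in place of $\rho$, concatenating vectors and
padding them with zeros. This yields a ranking $\lambda$ into some $\NN^e$,
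whose entries are bounded by $g(\nu(t))$ for an increasing multiple recursive
$g$. We may assume that the first entry is always $0$, and let
$(1,0,\dots,0)$ play the role of $\Delta_k$. The proofs of \eqref{eq:dc} and
Lemma~\ref{lem:rec} apply unchanged, with the largest entry as height.

For a non-zero vector $a$, let $b(a,n)$ be the largest vector below $a$ with
entries at most $g(n)$. Define
\[
\bar{G}_{(0,\dots,0)}(n) = h(n)
\qquad
\bar{G}_a(n) = \bar{G}_{b(a,n)}^c(n).
\]
This is a nested recursion along the lexicographic order on $\NN^e$, so
$\bar{G}$ is multiple recursive~\cite{P67}. By Lemma~\ref{lem:rec} and the
monotonicity of $G$, induction on $a$ gives $G_a(n) \leqslant \bar{G}_a(n)$.
The theorem follows from \eqref{eq:dc}.
\qed
\end{proof}

The bound is optimal, since LPO orients the defining rules of the $k$-ary
Ackermann functions. As a reduction order, WPO has total status. So over a
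numerical algebra on $\NN$ it induces multiple recursive complexity, as one
also sees directly from Lemma~\ref{lem:basic}(b).

\begin{example}
Neither $\cG$ nor Touzet's Hydra system~\cite{T98} has multiple recursive
complexity. Hence neither has a DP proof as in Theorem~\ref{thm:total}. In
particular, the ordinal interpretation in the Hydra proof of~\cite{SH26} cannot
be replaced by a combination of LPOs, KBOs, and matrix interpretations of
either kind, whatever their dimensions.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

We have shown that WPO, used as a reduction pair, induces exactly the Hardy
hierarchy below the small Veblen ordinal. One unary symbol with empty status
suffices for the lower bound. With total status and weights in $\NN$, the
complexity is multiple recursive, and lexicographic combination does not change
this. We close with related work and open questions.

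The closest earlier work is that of Touzet~\cite{T98}, Lepper~\cite{L04}, and
Zankl, Winkler, and Middeldorp~\cite{ZWM15}. Their termination proofs use
algebras on ordinals. Here the parameters are a precedence, a status, an
argument filter, and max/plus interpretations with offsets $0$ and $1$. Driving
a computation by a token $\bullet$ is Touzet's idea. Rules $3_i$ and $4_i$
adapt the iterative presentation of LPO by Klop, van Oostrom, and de
Vrijer~\cite{KOV06}, and the relations $\sqsupset_n$ are finite approximations
in the spirit of Buchholz~\cite{B95}. What is new in the lower bound is that
the counter of such a system can be stored in an argument omitted by the
status, where WPO permits it to grow.

Our results are consistent with the theorem of Moser and Schnabl~\cite{MS11}.
It assumes a multiple recursive bound for each reduction pair, and this
assumption fails for clock orders. Theorem~\ref{thm:total} extends their bound
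to lexicographic combinations and usable rules. The treatment of dependency
graphs in Lemma~\ref{lem:ranking} follows theirs. The rank for WPO reflects its
known description as a semantic path order~\cite{SH23}, and the stack in
Theorem~\ref{thm:upper} is the classical way of removing nested
recursion~\cite{T61}.

The systems $\cG$ and $\cR_k$ are new encodings. We do not claim that WPO
handles the particular systems of~\cite{T98,ZWM15}. Their shape suggests
looking for a transformation that makes a given system clocked. Our proofs use
only features of WPO that are implemented in \textsf{NaTT}~\cite{YKS14}, but we
have not run a tool on them. The upper bound covers the processors of
Section~\ref{sec:prelim}; we have not analyzed others, such as narrowing.
Finally, clock orders rely on $\max$ to orient duplicating rules. We leave open
whether partial status exceeds multiple recursion when the weights are linear
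polynomials.

\end{document}
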